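\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}

\title{A short proof of the Lu--Xiao inequalities of Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu and Xiao proved that, for an ample line bundle $L$ on a projective $n$-fold $X$ and a partition $\lambda$ of $d\le n$,
\[
|c_\lambda(X)\cdot L^{n-d}|\le \frac{Q_\lambda(L^n,K_X\cdot L^{n-1})}{(L^n)^{d-1}},
\]
where $Q_\lambda$ is a universal polynomial of degree at most $d$. We give a short proof from Nadel's vanishing theorem and the Hodge index theorem. The Chern classes of $X$ are pulled back from a compact manifold that depends only on $n$, and on that manifold every form is bounded by a multiple of a power of the K\"ahler form. The proof uses neither Mori theory nor the positivity of Chern classes of nef bundles, and it includes the effective statement on adjoint bundles that it needs. The polynomial $Q_\lambda$ comes out as a multiple of the $d$-th power of one linear form. The logarithmic version follows in the same way.
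\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex. The letter $X$ stands for a connected projective manifold of dimension $n\ge1$, with canonical bundle $K_X$, and $L$ for an ample line bundle on $X$. Line bundles are written additively and are identified with their first Chern classes in intersection numbers. For $1\le d\le n$, let $P(d,n)$ be the set of partitions of $d$, and for $\lambda\in P(d,n)$ put $c_\lambda(X)=\prod_i c_{\lambda_i}(X)$.

\subsection{Motivation}
Koll\'ar and Matsusaka \cite{KM} showed that the numbers $L^n$ and $K_X\cdot L^{n-1}$ control all coefficients of the Hilbert polynomial of $(X,L)$. These coefficients are particular combinations of the numbers $c_\lambda(X)\cdot L^{n-d}$. Lu and Xiao \cite{LX} proved that each of the latter is controlled separately. Their result contains the theorem of Du and Sun \cite{DS} that Chern ratios are bounded when $K_X$ or $-K_X$ is ample.

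The proof in \cite{LX}, the only one we know of, imports five results:
\begin{enumerate}
\item the effective very ampleness of $2K_X+mL$ \cite{Dem93,Siu,Dem96};
\item the nefness of $K_X+(n+1)L$, taken from Mori theory;
\item the global generation of a twist of $T_X$ \cite{Dem93};
\item the inequalities for Chern classes of nef bundles \cite{FL,DPS};
\item the Khovanskii--Teissier inequalities.
\end{enumerate}
It then removes the twist by an induction on partitions, bounds the numbers $K_X^i\cdot L^{n-i}$ by a second induction, and merges the upper and lower bounds by an analysis of signs. The purpose of this note is to show that most of this can be avoided.

\subsection{Main results}
We reprove the main theorem of \cite{LX}.

\begin{thrmx}[Lu--Xiao]\label{A}
To each $\lambda\in P(d,n)$ one can attach a polynomial $Q_\lambda(x,y)$ of degree at most $d$, depending only on $n$ and $\lambda$, such that every pair $(X,L)$ of dimension $n$ satisfies
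\[
|c_\lambda(X)\cdot L^{n-d}|\le \frac{Q_\lambda(L^n,K_X\cdot L^{n-1})}{(L^n)^{d-1}}\le Q_\lambda(L^n,K_X\cdot L^{n-1}).
\]
\end{thrmx}

It follows from a more precise statement. Throughout the paper,
\[
r=\binom{3n+1}{n},\qquad m_0=n(r+1)+2,\qquad H=(2n+5)K_X+(n+2)m_0L .
\]

\begin{thrmx}\label{B}
For each $\lambda\in P(d,n)$ there is a constant $C=C(n,\lambda)$ such that every pair $(X,L)$ of dimension $n$ satisfies
\[
|c_\lambda(X)\cdot L^{n-d}|\le C\,H^d\cdot L^{n-d}\le C\,\frac{(H\cdot L^{n-1})^d}{(L^n)^{d-1}}.
\]
\end{thrmx}

Theorem \ref{B} also contains the two finer estimates that form the second theorem of \cite{LX}. Its middle term is a universal linear combination of the numbers $K_X^i\cdot L^{n-i}$ with $0\le i\le d$. The case $\lambda=(1,\dots,1)$ bounds $|K_X^d\cdot L^{n-d}|\,(L^n)^{d-1}$ by a polynomial of degree $d$ in $L^n$ and $K_X\cdot L^{n-1}$.

The idea is to estimate $c_\lambda$ before pulling it back to $X$. If a line bundle generates $1$-jets, then $n+1$ of its sections and $2n+1$ of its jets map $X$ to a product of two Grassmannians that is the same for all $X$. There $c_\lambda$ is a fixed class, and compactness bounds it by a power of the K\"ahler class. No positivity of $c_\lambda$ is needed, so there is no twist to remove. This eliminates (2), (3), (4), both inductions on Chern numbers, and the analysis of signs. In place of (1) we need only the generation of $1$-jets, which we prove with a single singular metric. The case of (5) that we use is derived from the Hodge index theorem.

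The ingredients have earlier sources. The use of Gauss maps to bound Chern numbers goes back to Van de Ven (see \cite{Hunt}). The closest work is \cite{DS}, which pulls back Schubert classes and argues by induction on partitions. Laszlo--Viterbo \cite{LV} and Li--Zheng \cite{LZ} bound Chern numbers of embedded manifolds through positivity of Chern classes. Comparing a smooth form with a power of a K\"ahler form is a standard device, for instance in the study of dynamical degrees \cite{DiSi}. Proposition \ref{jets} is a weak form of a theorem of Demailly, and its proof condenses the method of Siu and Demailly (see Remark \ref{credit}). Our contribution is the reduction to a fixed compact target and the short argument that results.

\subsection{Applications and extensions}
The boundedness statements and the asymptotic Riemann--Roch type inequality of \cite{LX} can be read off from Theorem \ref{B}. Our argument also gives the logarithmic theorem of \cite{LX}, with one explicit polynomial in place of a minimum and a maximum over a family (Theorem \ref{log}).

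Section \ref{prel} collects the tools, Section \ref{main} proves Theorems \ref{A} and \ref{B}, and Section \ref{appl} treats the applications.

\section{Preliminaries}\label{prel}

We write a singular Hermitian metric on a line bundle $F$ as $e^{-\varphi}$, in local frames, and call $\varphi$ a weight on $F$. For example, a nonzero section $\sigma$ of $F$ defines the weight $\log|\sigma|^2$. The multiplier ideal $\cI(\varphi)$ consists of the holomorphic germs $f$ such that $|f|^2e^{-\varphi}$ is locally integrable.

\begin{thrm}[Nadel vanishing \cite{Nad,Dem93}]\label{nadel}
Let $\varphi$ be a weight on a line bundle $F$ over $X$ with $i\partial\bar\partial\varphi\ge\omega$ for some K\"ahler form $\omega$. Then $\cI(\varphi)$ is coherent, and $H^q(X,(K_X+F)\otimes\cI(\varphi))=0$ for $q\ge1$.
\end{thrm}

For smooth $\varphi$ this is Kodaira's vanishing theorem.

\begin{lem}\label{pigeon}
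Let $\cF$ be a coherent sheaf on $X$. If $0\le\chi(\cF\otimes L^{\otimes k})\le r$ for more than $n(r+1)$ integers $k$, then $\cF$ has finite support.
\end{lem}

\begin{proof}
The Hilbert polynomial of $\cF$ has degree $\dim\operatorname{Supp}\cF\le n$. It takes one of the values $0,\dots,r$ more than $n$ times, so it is constant.
\end{proof}

\begin{lem}[Khovanskii--Teissier]\label{kt}
If $M$ is a globally generated line bundle on $X$ and $1\le d\le n$, then
\[
0\le M^d\cdot L^{n-d}\le \frac{(M\cdot L^{n-1})^d}{(L^n)^{d-1}}.
\]
\end{lem}

\begin{proof}
Replacing $M$ by $M+\varepsilon L$ with rational $\varepsilon\downarrow0$, we may assume that $M$ is ample. Put $s_i=M^i\cdot L^{n-i}>0$. For $0<i<n$, cut out a smooth surface by $i-1$ general divisors in a very ample multiple of $M$ and $n-i-1$ in a very ample multiple of $L$. The Hodge index theorem on this surface gives $s_{i-1}s_{i+1}\le s_i^2$. So the ratios $s_i/s_{i-1}$ do not increase, and $s_d/s_0\le(s_1/s_0)^d$.
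\end{proof}

A line bundle $A$ \emph{generates $1$-jets} if $H^0(X,A)\to A\otimes\cO_X/\fm_x^2$ is onto for every $x\in X$. In that case $A$ and its bundle of $1$-jets $E=J^1(A)$ are globally generated. The exact sequence $0\to\Omega_X^1\otimes A\to E\to A\to0$ gives
\begin{equation}\label{jetchern}
c(X)=c(E^*\otimes A),\qquad \det E=K_X+(n+1)A .
\end{equation}

\section{Proof of the main results}\label{main}

We first find a universal adjoint bundle that generates $1$-jets.

\begin{prop}\label{jets}
For $m\ge m_0$, the line bundle $2K_X+mL$ generates $1$-jets.
\end{prop}

\begin{proof}
Suppose first that $K_X+mL$ is ample. Fix $x\in X$ and a smooth weight $\psi$ on $L$ of positive curvature. For $1\le k<2m$, let
\[
V_k\subset H^0(X,2K_X+kL)
\]
be the space of sections vanishing to order at least $2n+2$ at $x$. Its codimension is at most $\dim\cO_X/\fm_x^{2n+2}=r$.

Some $V_k$ is nonzero. Indeed, Kodaira vanishing and Lemma \ref{pigeon} for $\cF=K_X$ give $h^0(K_X+jL)>r$ for some $1\le j<m$. So $K_X+jL$ has a nonzero section vanishing to order at least $2n+2$ at $x$, and its square lies in $V_{2j}$.

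Choose a basis of each $V_k$ and set
\[
\varphi=\max_{k,\sigma}\Bigl(\log|\sigma|+\bigl(m-\tfrac k2\bigr)\psi\Bigr),
\]
where $1\le k<2m$ and $\sigma$ runs through the basis of $V_k$. Every term is a weight on $K_X+mL$, hence so is $\varphi$, and $\varphi-\frac12\psi$ is plurisubharmonic. The ideal $\cI=\cI(\varphi)$ has two properties.
\begin{itemize}
\item[(a)] $\cI\subset\fm_x^2$. In coordinates $z$ centred at $x$ we have $e^{\varphi}=O(|z|^{2n+2})$, and $|f|^2|z|^{-2n-2}$ is integrable near $0$ only if $f\in\fm_x^2$.
\item[(b)] $V_k\subset H^0(X,(2K_X+kL)\otimes\cI)$. For a basis element $\sigma$, the function $|\sigma|^2e^{-\varphi}=O(|\sigma|)$ is locally bounded.
\end{itemize}

Let $Z$ be the subscheme defined by $\cI$, and let $m\le k<2m$. The bundle $K_X+kL$ is ample and carries the weight $\varphi+(k-m)\psi$, whose multiplier ideal is $\cI$. By Theorem \ref{nadel}, neither $2K_X+kL$ nor $(2K_X+kL)\otimes\cI$ has higher cohomology. Hence, by (b),
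\[
\chi(Z,2K_X+kL)=h^0(2K_X+kL)-h^0\bigl((2K_X+kL)\otimes\cI\bigr)\in[0,r].
\]
This holds for $m>n(r+1)$ values of $k$, so $Z$ is finite by Lemma \ref{pigeon}. Now both maps in
\[
H^0(X,2K_X+mL)\to H^0(Z,2K_X+mL)\to(2K_X+mL)\otimes\cO_X/\fm_x^2
\]
are onto: the first by the vanishing of $H^1$, and the second by (a) and the finiteness of $Z$.

It remains to see that $K_X+mL$ is ample for all $m\ge m_0$. This is clear for large $m$. If it holds for some $m>m_0$, then $2K_X+mL$ is globally generated by the above, so
\[
2\bigl(K_X+(m-1)L\bigr)=(2K_X+mL)+(m-2)L
\]
is ample. Thus it holds for $m-1$.
\end{proof}

\begin{rmk}\label{credit}
Demailly \cite{Dem96}, building on Siu \cite{Siu}, proved more: $2K_X+mL$ is very ample for $m\ge r+2$. Taking square roots of sections and combining Nadel vanishing with Hilbert polynomials is their method, and Demailly also obtains the positivity of $K_X+mL$ from it without Mori theory. They shrink $Z$ in successive steps. Since the size of $m_0$ does not matter here, we use all the sections at once.
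\end{rmk}

The key estimate comes next. We give the Chern class $c_k$ degree $k$.

\begin{prop}\label{compact}
Let $\Phi$ be a real homogeneous polynomial of degree $d$, with $1\le d\le n$, in the Chern classes of $s$ bundles of ranks $e_1,\dots,e_s\ge1$. There is a constant $C$, depending only on $n$, $\Phi$ and the ranks, such that for all $(X,L)$ of dimension $n$ and all globally generated bundles $E_1,\dots,E_s$ of these ranks on $X$,
\[
|\Phi(E_1,\dots,E_s)\cdot L^{n-d}|\le C\,\Bigl(\sum_i c_1(E_i)\Bigr)^d\cdot L^{n-d}.
\]
\end{prop}

\begin{proof}
The $(n+e_i)$-tuples of sections of $E_i$ that fail to generate a given fibre form a subvariety of codimension $n+1>\dim X$. So a general tuple generates $E_i$ everywhere. We obtain a morphism
\[
g\colon X\to G=G_1\times\dots\times G_s,\qquad E_i=g^*U_i,
\]
where $G_i$ is the Grassmannian of $e_i$-dimensional quotients of $\mathbb C^{n+e_i}$ and $U_i$ is its universal quotient bundle. The manifold $G$ does not depend on $X$.

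On $G$, fix a K\"ahler form $\theta$ in the ample class $\sum_i c_1(U_i)$ and a closed real $2d$-form $\alpha$ representing $\Phi(U_1,\dots,U_s)$. On each complex $d$-plane tangent to $G$, the form $\alpha$ is a real multiple of the volume form $\theta^d$. These planes form a compact space, so the multiples are bounded in absolute value by a constant $C$.

Take $p$ with $pL$ very ample, and let $Y\subset X$ be a smooth intersection of $n-d$ general members of $|pL|$. Then
\[
-C\,g^*\theta^d\le g^*\alpha\le C\,g^*\theta^d\qquad\text{on }Y,
\]
all three forms being zero where $g|_Y$ is not an immersion. Integrate over $Y$ and divide by $p^{n-d}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{A}]
Let $A=2K_X+m_0L$ and $E=J^1(A)$. Both are globally generated by Proposition \ref{jets}. By \eqref{jetchern}, $c_\lambda(X)=c_\lambda(E^*\otimes A)$ is a universal polynomial in the Chern classes of $E$ and $A$, and
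\[
\det E+A=K_X+(n+2)A=H .
\]
In particular $H$ is globally generated. Proposition \ref{compact} gives the first inequality of Theorem \ref{B}, and Lemma \ref{kt} gives the second. Since $L^n\ge1$, Theorem \ref{A} holds with
\[
Q_\lambda(x,y)=C\,\bigl((n+2)m_0\,x+(2n+5)\,y\bigr)^d.\qedhere
\]
\end{proof}

\begin{rmk}
Although the theorems do not require it, the constant can be made explicit: $C=d!\,(n+1)^d$ works. Give $U_1$ and $U_2$ their quotient metrics, and let $\theta$ be the sum of their first Chern forms. View tangent vectors to a Grassmannian as linear maps from the universal subspace to the quotient, with the Hilbert--Schmidt norm. The curvature of the quotient bundle is then $(v,\bar w)\mapsto vw^*$, so that of $U_1^*\otimes U_2$ has operator norm at most $|v||w|$.

In orthonormal coordinates on a $d$-plane, $\theta=\frac{i}{2\pi}\sum dz_j\wedge d\bar z_j$. In a unitary frame, each entry of the normalized curvature matrix is $\frac{i}{2\pi}\sum a_{jk}\,dz_j\wedge d\bar z_k$ with $|a_{jk}|\le1$. A product of $d$ entries therefore has modulus at most $(d!)^2\cdot\theta^d/d!$. Finally, the $k$-th Chern form is a signed sum of $\binom{n+1}{k}k!\le(n+1)^k$ products of $k$ entries.
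\end{rmk}

\section{Applications and extensions}\label{appl}

\subsection{Boundedness for Chern numbers}
If $L=\pm K_X$ is ample, then $H=\bigl((n+2)m_0\pm(2n+5)\bigr)L$. Theorem \ref{B} then gives the Du--Sun bound
\[
\left|\frac{c_\lambda(X)}{c_1(X)^n}\right|\le C\,\bigl((n+2)m_0+2n+5\bigr)^n,\qquad\lambda\in P(n,n).
\]
For any pair $(X,L)$ with $L^n\le v$ and $K_X\cdot L^{n-1}\le w$, the inequality $H\cdot L^{n-1}\ge0$ yields
\[
|c_\lambda(X)\cdot L^{n-d}|\le C\,\bigl((n+2)m_0v+(2n+5)w\bigr)^d .
\]

\subsection{Asymptotic Riemann--Roch type inequalities}
Write $\chi(X,kL)=\sum_{i=0}^na_ik^{n-i}$. By Hirzebruch--Riemann--Roch, $a_i$ is a universal combination of the numbers $c_\lambda(X)\cdot L^{n-i}$ with $|\lambda|=i$. So there is a constant $C_n$ such that, for $0\le l<n$ and all large $k$,
\[
\Bigl|h^0(X,kL)-\sum_{i\le l}a_ik^{n-i}\Bigr|\le C_n\sum_{i=l+1}^n\frac{(H\cdot L^{n-1})^i}{(L^n)^{i-1}}\,k^{n-i}.
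\]

\subsection{Logarithmic tangent bundles}
Let $D=\sum_{i=1}^ND_i$ be a reduced simple normal crossing divisor, and keep $A=2K_X+m_0L$ and $E=J^1(A)$. For $I\subset\{1,\dots,N\}$ put
\[
D_I=\prod_{i\in I}D_i,\qquad H_I=H+\sum_{i\in I}(K_X+D_i+nA).
\]

\begin{thrm}\label{log}
For $\lambda\in P(d,n)$ there is a constant $C'=C'(n,\lambda)$ such that
\[
\bigl|c_\lambda(\Omega_X^1(\log D))\cdot L^{n-d}\bigr|\le
C'\sum_{|I|<d}\bigl(H_I\cdot D_I\cdot L^{n-|I|-1}\bigr)^{d-|I|}+C'\sum_{|I|=d}D_I\cdot L^{n-d}.
\]
\end{thrm}

The right side is a polynomial in the numbers $D^J\cdot L^{n-|J|}$ and $K_X\cdot D^J\cdot L^{n-|J|-1}$, where $D^J=\prod_i D_i^{j_i}$ and all $j_i\le2$. These are the variables allowed in \cite{LX}.

\begin{proof}
The residue sequence gives $c(\Omega_X^1(\log D))=c(\Omega_X^1)\prod_i(1-D_i)^{-1}$. Grouping monomials by the components of $D$ that occur in them, we get
\[
c_\lambda(\Omega_X^1(\log D))=\sum_{|I|\le d}D_I\cdot\Phi_I .
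\]
Here $\Phi_I$ is a polynomial of degree $e=d-|I|$ in the $c_k(X)$ and the $D_i$ with $i\in I$, and its coefficients depend only on $\lambda$ and $|I|$. The terms with $e=0$ account for the second sum in the theorem.

Let $e\ge1$, and let $Y$ be a component of $\bigcap_{i\in I}D_i$, with $Y=X$ if $I$ is empty. Since $A|_{D_i}$ generates $1$-jets, the line bundle
\[
B_i=\det J^1(A|_{D_i})=(K_X+D_i+nA)|_{D_i}
\]
is globally generated. On $Y$ we have $D_i=B_i+A-\det E$ for $i\in I$. By \eqref{jetchern}, $\Phi_I|_Y$ is thus a universal polynomial in the Chern classes of $E$, $A$ and the $B_i$. The first Chern classes of these bundles add up to $H_I|_Y$. Apply Proposition \ref{compact} and Lemma \ref{kt} on $Y$, and use $L^{\dim Y}\cdot Y\ge1$, to obtain
\[
|\Phi_I\cdot L^{n-d}\cdot Y|\le C'\,(H_I\cdot L^{n-|I|-1}\cdot Y)^e .
\]
Now sum over $Y$, using $\sum t_Y^e\le(\sum t_Y)^e$ for $t_Y\ge0$, and then over $I$.
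\end{proof}

\end{document}
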